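\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\spann}{span}

\title{A short proof of the characterization of\\ orbital and strongly orbital spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A topological vector space is orbital if it is spanned by one orbit of a continuous linear operator, and strongly orbital if this orbit can be taken dense. Shkarin determined which metrizable locally convex spaces of countable dimension are (strongly) orbital. He also proved that every metrizable locally convex space of countable dimension carries an operator for which all non-zero vectors are hypercyclic. We give a short self-contained proof of both results, based on a single isomorphism theorem and on weighted shifts along a Hamel basis.

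We also give a direct construction of a complete strongly orbital locally convex space. It does not use the Continuum Hypothesis, and so it answers a question of Shkarin.
\end{abstract}

\section{Introduction}

The scalar field $\K$ is $\R$ or $\C$, and topologies are Hausdorff. We write $\N=\{1,2,\dots\}$, $\Z_+=\{0,1,\dots\}$ and $\omega=\K^\N$. The continuous linear operators on a topological vector space $X$ form the algebra $L(X)$, whose group of units is $GL(X)$. A space is \emph{countably dimensional} if it has a Hamel basis of cardinality $\aleph_0$.

A vector $x$ is \emph{hypercyclic} for $T\in L(X)$ if its orbit
\[
O(T,x)=\{T^nx:n\in\Z_+\}
\]
is dense in $X$. The space $X$ has the \emph{invariant subset property} if each $T\in L(X)$ has a closed invariant set other than $\varnothing$, $\{0\}$ and $X$. The \emph{invariant subspace property} is defined in the same way, with linear subspaces in place of sets. If all non-zero vectors are hypercyclic for some operator, then $X$ has neither property. Read \cite{read} constructed such an operator on $\ell_1$. In countable dimension, the following notions from \cite{orb} lead to much easier examples.

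\begin{definition}
A topological vector space $X$ is \emph{orbital} if $X=\spann O(T,x)$ for some $T\in L(X)$ and $x\in X$. It is \emph{strongly orbital} if this holds with a dense orbit.
\end{definition}

The link with invariant subsets is a lemma of Herrero, Bourdon and B\`es \cite{herrero,bourdon,bes}; see also Wengenroth \cite{wen}. We recall its proof, which uses the classical fact that no operator on a non-zero finite dimensional space has a dense orbit \cite{rol,gp}.

\begin{lemma}\label{poly}
Let $X$ be a locally convex space and let $x$ be hypercyclic for $T\in L(X)$. Then $q(T)x$ is hypercyclic for every non-zero polynomial $q$. In particular, strongly orbital locally convex spaces fail the invariant subset property.
\end{lemma}

\begin{proof}
Let $Y$ be the closure of $q(T)(X)$. The operator induced by $T$ on $X/Y$ is annihilated by $q$, so its orbits span finite dimensional subspaces. One of these orbits is dense. Hence $X/Y$ is finite dimensional, and therefore zero. Thus $q(T)$ has dense range, and it maps the dense set $O(T,x)$ onto the dense set $O(T,q(T)x)$.
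\end{proof}

Grivaux \cite{gri} proved that any two dense linearly independent sequences in a Banach space are carried to one another, as sets, by an automorphism. It follows that countably dimensional normed spaces are strongly orbital; see also \cite{bfpw}. Albanese \cite{alb} and Schenke and Shkarin \cite{ss} extended her results to Fr\'echet spaces with a continuous norm. The general metrizable case was settled by Shkarin \cite{orb}.

\subsection{Results}

A \emph{defining sequence} for a metrizable locally convex space is a sequence of seminorms $0=p_0\le p_1\le p_2\le\dots$ that generates its topology. Let $\M$ be the class of infinite dimensional metrizable locally convex spaces. For $E\in\M$ with a defining sequence $\{p_k\}$, put
\[
N_k=\{x\in E:p_k(x)=0\},\qquad d_k=\dim (N_k/N_{k+1})\qquad(k\in\Z_+).
\]
We write $E\in\M_1$ if some $p_k$ is a norm. If no $p_k$ is a norm, then
\begin{itemize}\itemsep-2pt
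\item $E\in\M_0$ if $d_k$ is finite for every $k$;
\item $E\in\M_2$ if $d_k$ is infinite for at least one, but only finitely many, $k$;
\item $E\in\M_3$ if $d_k$ is infinite for infinitely many $k$.
\end{itemize}
The kernels of two defining sequences interlace, so the class of $E$ does not depend on the sequence. These are the four classes of \cite{orb}. In invariant terms, $E\in\M_2$ means that $E$ has a closed subspace $Y$ of infinite dimension and codimension such that the topology of $Y$ is weak and $E/Y$ has a continuous norm.

Our main purpose is to give a short proof of the next two theorems, which are Theorems~1.5 and~1.7 of \cite{orb}.

\begin{theorem}[Shkarin]\label{A}
Every countably dimensional metrizable locally convex space carries a continuous linear operator for which all non-zero vectors are hypercyclic. Thus it fails the invariant subset property.
\end{theorem}

\begin{theorem}[Shkarin]\label{B}
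For a countably dimensional metrizable locally convex space $E$, the following are equivalent: {\rm(i)} $E$ is orbital; {\rm(ii)} $E$ is strongly orbital; {\rm(iii)} $E\notin\M_2$.
\end{theorem}

We keep the plan of \cite{gri,ss,orb}: find a subspace $F$ of the completion of $E$ that has the required property, and show that $F$ is isomorphic to $E$. In \cite{orb} this is done class by class. The proof there relies on several isomorphism theorems, partly imported from \cite{ss}, and it involves Banach disks, dense sets that are independent modulo the kernel of a seminorm, and complemented copies of $\omega$. We need none of these, for three reasons.
\begin{itemize}\itemsep-2pt
\item Each new vector in our back-and-forth argument selects its own seminorm (Lemma~\ref{hb}). One argument therefore covers all four classes.
\item We move $E$ and $F$ towards each other, and each vector is moved only finitely many times. No series of operators has to converge.
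\item The three classes without a continuous norm are served by one construction of a hypercyclic vector. The remaining class is handled by an explicit interpolation formula.
\end{itemize}
Besides Lemma~\ref{poly}, our only tools are the Hahn--Banach and Baire theorems.

Shkarin also studied complete spaces of countable dimension. He found one without the invariant subspace property (\cite{compl} and \cite[Theorem~1.14]{orb}). Under the Continuum Hypothesis he found a strongly orbital one \cite[Theorem~1.15]{orb}, and he asked whether that hypothesis is needed \cite[Question~7.4]{orb}. It is not.

\begin{theorem}\label{C}
There is, in {\rm ZFC}, a complete countably dimensional locally convex space that is strongly orbital. This space has neither the invariant subset property nor the invariant subspace property.
\end{theorem}

Theorem~\ref{C} contains both of these results. Its proof, in Section~\ref{s5}, is independent of Sections~\ref{s2}--\ref{s4} and uses neither free locally convex spaces nor transfinite induction. We do not revisit the count of isomorphism classes of dense subspaces that is obtained as a byproduct in \cite{orb}.

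\section{Auxiliary results}\label{s2}

\begin{lemma}\label{hb}
Let $X$ be a metrizable locally convex space with a defining sequence $\{p_k\}$, let $A\subset X$ be a finite dimensional subspace, and let $e\in X\setminus A$. Then there are $k\in\Z_+$, $u\in e+A$, $C\ge1$ and a linear functional $f$ on $X$ such that
\[
p_k(u)=0,\qquad f(u)=1,\qquad f|_A=0,\qquad |f|\le Cp_{k+1}.
\]
\end{lemma}

\begin{proof}
On the finite dimensional space $L=A+\K e$, the seminorm $p_k$ is a norm for large $k$. So there is a largest $k$ such that $p_k$ vanishes at some $u\in e+A$. By maximality, the functional $f(a+te)=t$ on $L$ vanishes on $L\cap\ker p_{k+1}$. Hence $|f|\le Cp_{k+1}$ on $L$ for some $C\geq1$. Extend $f$ by the Hahn--Banach theorem.
\end{proof}

In the rest of this section, $E\in\M$ is countably dimensional. The \emph{level} of a non-zero $x\in E$ is $\ell(x)=\max\{k:x\in N_k\}$. A Hamel basis $\{e_i\}_{i\in\N}$ of $E$ is \emph{adapted} if its coordinate functionals satisfy
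\begin{equation}\label{adapt}
|f_i|\le C_i\,p_{\ell(e_i)+1}\qquad\text{with some constants }C_i\ge1.
\end{equation}
In that case $f_i$ vanishes on $N_k$ when $\ell(e_i)<k$. Thus $N_k$ is spanned by the basis vectors of level at least $k$, and exactly $d_k$ basis vectors have level $k$. The next lemma is a filtered version of the usual biorthogonalization; compare \cite[Lemma~5.1]{ss}.

\begin{lemma}\label{basis}
The space $E$ has an adapted basis.
\end{lemma}

\begin{proof}
Take any Hamel basis $\{b_i\}_{i\in\N}$. Suppose that $(e_i,f_i)_{i<n}$ is a biorthogonal system satisfying \eqref{adapt}, and that the $e_i$ span $A=\spann\{b_i:i<n\}$. Apply Lemma~\ref{hb} to $A$ and $b_n$, and put
\[
f_n=f,\qquad e_n=u-\sum_{i<n}f_i(u)e_i\in b_n+A.
\]
The enlarged system is biorthogonal. Since $u\in N_k$, only vectors $e_i$ of level at least $k$ contribute to the sum, so $e_n\in N_k$. Since $f(e_n)=1$, we have $e_n\notin N_{k+1}$. Hence $\ell(e_n)=k$, and \eqref{adapt} holds for $i=n$.
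\end{proof}

\begin{lemma}\label{shift}
Let $B$ be an adapted basis and let $\sigma:B\to B\cup\{0\}$. Suppose that for every $k$ there is $m(k)$ with $\sigma(B\cap N_{m(k)})\subset N_k$. Then there are weights $w_e\in(0,1]$ such that the linear map given by $We=w_e\sigma(e)$, $e\in B$, satisfies
\[
p_k(Wx)\le c_k\,p_{m(k)}(x)\qquad(x\in E,\ k\in\Z_+)
\]
for some constants $c_k$. Moreover, $W$ sends every sequence of distinct elements of $B$ to a null sequence.
\end{lemma}

\begin{proof}
Write $B=\{e_i\}_{i\in\N}$ and choose $w_i\in(0,1]$ with $w_iC_ip_i(\sigma(e_i))\le2^{-i}$. Then $c_k=\sum_iC_ip_k(We_i)$ is finite for each $k$. In particular, $We_i\to0$. If $p_k(We_i)\ne0$, then $\ell(e_i)<m(k)$, and so $|f_i|\le C_ip_{m(k)}$. Therefore $p_k(Wx)\le\sum_i|f_i(x)|p_k(We_i)\le c_kp_{m(k)}(x)$.
\end{proof}

\section{Isomorphisms of countably dimensional spaces}\label{s3}

Let $X$ be a metrizable locally convex space with a defining sequence $\{p_k\}$. We say that two subspaces $E$ and $F$ of $X$ \emph{match} if
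\[
\overline{E\cap\ker p_k}=\overline{F\cap\ker p_k}\qquad\text{for all }k\in\Z_+.
\]
For $k=0$ this says that $\overline E=\overline F$. A convenient sufficient condition is
\begin{equation}\label{suff}
E+\ker p_k=F+\ker p_k\qquad\text{for all }k\in\N.
\end{equation}
Indeed, let $x\in E\cap\ker p_k$. For each $m>k$, \eqref{suff} gives $y_m\in F$ with $p_m(x-y_m)=0$. Then $y_m\in F\cap\ker p_k$ and $y_m\to x$. The same holds with $E$ and $F$ interchanged.

\begin{theorem}\label{iso}
Any two matching countably dimensional subspaces of $X$ are isomorphic.
\end{theorem}

For dense subspaces of a Fr\'echet space this is Corollary~3.8 of \cite{orb}. Like the arguments of \cite{gri,ss,orb}, our proof goes back and forth by rank one perturbations of the identity. The following lemma performs one step.

\begin{lemma}\label{step}
Let $E$ and $F$ match, let $A$ be a finite dimensional subspace of $E\cap F$, and let $e\in E$ and $n\in\N$. Then there is $R\in GL(X)$ such that
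\begin{itemize}\itemsep-2pt
\item[\rm(a)] $R$ fixes $A$ pointwise and $Re\in F$;
\item[\rm(b)] $p_j(R^{\pm1}x)\le(1+\varepsilon_j)p_j(x)$ for all $x\in X$ and $j\in\Z_+$, where the $\varepsilon_j\geq0$ are constants with $\varepsilon_j\le2^{-n}$ for $j\le n$;
\item[\rm(c)] $R(E)$ and $F$ match.
\end{itemize}
\end{lemma}

\begin{proof}
If $e\in A$, take $R=I$. Otherwise let $k,u,C,f$ be given by Lemma~\ref{hb}. Since $u\in E\cap\ker p_k$, there is $y\in F\cap\ker p_k$ so close to $u$ that $v=y-u$ satisfies $|f(v)|\le\frac12$ and $2Cp_n(v)\le2^{-n}$. Define $R$ by
\[
Rx=x+f(x)v,\qquad\text{so that}\qquad R^{-1}x=x-\frac{f(x)}{1+f(v)}\,v.
\]
Then $R$ fixes $A$ and $Ru=y$. This gives (a), because $e-u\in A$.

For every $j$ we have $p_j(f(x)v)\le Cp_j(v)p_j(x)$. Indeed, $p_j(v)=0$ if $j\le k$, while $|f|\le Cp_j$ if $j>k$. Thus (b) holds with $\varepsilon_j=2Cp_j(v)$. In particular, $R(\ker p_j)=\ker p_j$.

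Let $X_j$ be the common closure of $E\cap\ker p_j$ and $F\cap\ker p_j$. If $j\le k$, then $v\in X_j$, and if $j>k$, then $f$ vanishes on $X_j$. In both cases $R$ and $R^{-1}$ leave $X_j$ invariant. Hence the closure of $R(E)\cap\ker p_j=R(E\cap\ker p_j)$ is $R(X_j)=X_j$, which is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso}]
Let $\{a_i\}_{i\in\N}$ and $\{b_i\}_{i\in\N}$ be Hamel bases of the matching subspaces $E$ and $F$. Starting from $U_0=V_0=I$ and $A_0=\{0\}$, we construct $U_n,V_n\in GL(X)$ and increasing finite dimensional spaces $A_n$ such that $U_n(E)$ and $V_n(F)$ match and both contain $A_n$.

For $n=2i-1$, apply Lemma~\ref{step} to $U_{n-1}(E)$, $V_{n-1}(F)$, $A_{n-1}$, $e=U_{n-1}a_i$ and $n$. This gives an operator $R_n$ and constants $\varepsilon_{n,j}$. Put
\[
U_n=R_nU_{n-1},\qquad V_n=V_{n-1},\qquad A_n=A_{n-1}+\K U_na_i.
\]
For $n=2i$, do the same with $(E,U,a_i)$ and $(F,V,b_i)$ interchanged.

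All $R_m$ with $m>n$ fix $A_n$ pointwise. So for $x\in E$ the sequence $U_nx$ is eventually constant, and its final value $Ux$ lies in $A=\bigcup_nA_n$. The linear map $U:E\to A$ is onto, since each $a\in A_n$ equals $U_nx$ for some $x\in E$, and then $Ux=a$. For each $j$, the product $\gamma_j=\prod_n(1+\varepsilon_{n,j})$ is finite, because $\varepsilon_{n,j}\le2^{-n}$ for $n\ge j$. By (b),
\[
\gamma_j^{-1}p_j(x)\le p_j(Ux)\le\gamma_jp_j(x)\qquad(x\in E).
\]
Thus $E$ is isomorphic to $A$. In the same way, so is $F$.
\end{proof}

\section{Orbitality for countably dimensional $E\in\M$}\label{s4}

Throughout this section, $E\in\M$ is countably dimensional and $X$ is its completion. We extend the seminorms $p_k$ and the continuous operators on $E$ to $X$ without changing notation. The symbol $\ker p_k$ refers to $X$, so that $N_k=E\cap\ker p_k$. We may replace $p_1,p_2,\dots$ by a subsequence before choosing an adapted basis.

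\subsection{Strong orbitality for $E\in\M_1$}

We use the identity plus a backward shift. The hypercyclicity of such operators was discovered by Salas \cite{salas} and underlies the existence theorems of \cite{ansari,bernal,bp}. We check it directly by two-point interpolation.

\begin{proposition}\label{m1}
If $E\in\M_1$, then $E$ is strongly orbital.
\end{proposition}

\begin{proof}
We may assume that $N_1=\{0\}$. Index an adapted basis by $\Z_+$, and let $\sigma(e_0)=0$ and $\sigma(e_n)=e_{n-1}$ for $n\geq1$. Lemma~\ref{shift}, with $m(k)=1$, gives a weighted shift $W$ with $p_k(Wx)\le c_kp_1(x)$. This estimate extends to $X$. Hence $T=I+W$ fixes every vector of $\ker p_1$.

Rescale the basis so that $We_n=e_{n-1}$ for $n\geq1$, and identify $E$ with $\K[t]$ by $e_n=\binom tn$. By Pascal's rule, $T$ is the translation $u(t)\mapsto u(t+1)$. Given polynomials $u$ and $v$ of degree less than $d$, put
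\[
x_m(t)=u(t)\Bigl(1-\frac tm\Bigr)^d+v(t-m)\Bigl(\frac tm\Bigr)^d\qquad(m\in\N).
\]
Then
\[
(T^mx_m)(t)=u(t+m)\Bigl(-\frac tm\Bigr)^d+v(t)\Bigl(1+\frac tm\Bigr)^d.
\]
The coefficients of $v(t-m)$ and $u(t+m)$ are $O(m^{d-1})$. So $x_m\to u$ and $T^mx_m\to v$ in the finite dimensional space of polynomials of degree less than $2d$, and hence in $X$.

Since $E$ is dense in $X$, it follows that $\bigcup_mT^{-m}(V)$ is a dense open set for every non-empty open $V\subset X$. Let $V$ run through a countable base. Baire's theorem yields a point $x$ in all these sets, that is, a hypercyclic vector for $T$ (this is Birkhoff's transitivity argument).

The space $F=\spann O(T,x)$ is dense in $X$ and strongly orbital. By Lemma~\ref{poly}, none of its non-zero vectors is fixed by $T$. Thus $F\cap\ker p_1=\{0\}=E\cap\ker p_1$. Hence $E$ and $F$ match, and Theorem~\ref{iso} shows that they are isomorphic.
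\end{proof}

\subsection{Strong orbitality for $E\in\M_0\cup\M_3$}

We first construct an operator and a hypercyclic vector for every $E\notin\M_1$. The case $E\in\M_2$ will be used in the next subsection. Choose an adapted basis $B$ and a map $\sigma$ as follows.

\begin{itemize}
\item If $E\in\M_0$, each level contains finitely many basis vectors. Write $B=\{e_n\}_{n\in\Z_+}$, and let $\sigma(e_0)=0$ and $\sigma(e_n)=e_{n-1}$ for $n\ge1$.
\item If $E\in\M_2$, discard finitely many seminorms so that $d_0$ is the only infinite $d_k$. There are infinitely many basis vectors of positive level, since no $N_k$ is zero. Write $B=\{e_n\}_{n\in\Z}$, where $\ell(e_n)=0$ exactly when $n<0$, and let $\sigma(e_n)=e_{n-1}$.
\item If $E\in\M_3$, pass to a subsequence of seminorms for which every $d_k$ is infinite. Let $\sigma$ send the basis vectors of level $0$ to $0$, and map those of level $k+1$ bijectively onto those of level $k$.
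\end{itemize}

The hypothesis of Lemma~\ref{shift} holds. In the first two cases this is because $\ell(e_n)\to\infty$ as $n\to+\infty$, while $\ell(e_n)$ is bounded on each set $\{n\le n_0\}$. In the third case, take $m(k)=k+1$. Let $T$ be the resulting weighted shift. Each $e\in B$ has exactly one $\sigma$-preimage $e'$. The formula $Se=e'/w_{e'}$ defines a linear map $S:E\to E$, not necessarily continuous, with $TS=I$. For all $y\in E$ and $k\in\N$,
\begin{align}
&S^ny\in N_k\ \text{ for all large }n;\label{S}\\
&T^ny\to0,\ \text{ and if $E\notin\M_2$, then $T^ny=0$ for all large $n$.}\label{T}
\end{align}
It suffices to check this for $y\in B$. Only \eqref{T} for $E\in\M_2$ is not immediate. There $T^ne_s$ is $Te_{s-n+1}$ times a product of weights from $(0,1]$, and $Te_{s-n+1}\to0$ by Lemma~\ref{shift}.

The hypercyclic vector is given by the classical series of Rolewicz \cite{rol}, as in \cite[Lemmas~4.4 and~4.6]{orb}. Let $G$ be a countable dense subset of $E$ that contains $B$, and let $y_1,y_2,\dots$ list every element of $G$ infinitely often. By \eqref{S} and \eqref{T}, we can choose $0=m_0<m_1<m_2<\dots$ successively so that for every $j\in\N$:
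\begin{itemize}\itemsep-2pt
\item $S^ny_j\in N_j$ whenever $n\ge m_j-m_{j-1}$;
\item the vector $r_j=T^{m_j}\sum_{1\le i<j}S^{m_i}y_i$ satisfies $p_j(r_j)<1/j$, and $r_j=0$ if $E\notin\M_2$.
\end{itemize}
The series
\begin{equation}\label{x}
x=\sum_{i=1}^\infty S^{m_i}y_i
\end{equation}
converges in $X$, because its $i$th term lies in $N_i$. If $n\le m_j$ and $i>j$, then $T^nS^{m_i}y_i=S^{m_i-n}y_i\in N_i\subset\ker p_j$. Hence
\begin{equation}\label{orbit}
T^nx\in E+\ker p_j\ \ \text{for }n\le m_j,\qquad T^{m_j}x\in y_j+r_j+\ker p_j.
\end{equation}
In particular, $p_j(T^{m_j}x-y_j)<1/j$. So the closure of $O(T,x)$ contains $G$, and $x$ is hypercyclic for $T$ on $X$.

\begin{proposition}\label{m03}
If $E\in\M_0\cup\M_3$, then $E$ is strongly orbital.
\end{proposition}

\begin{proof}
The space $F=\spann O(T,x)$ is strongly orbital. Fix $k$ and use \eqref{orbit} with large $j\ge k$. The first relation gives $F\subset E+\ker p_k$. Since $r_j=0$, the second gives $G\subset F+\ker p_k$, and so $E\subset F+\ker p_k$. Thus \eqref{suff} holds, and $E$ is isomorphic to $F$ by Theorem~\ref{iso}.
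\end{proof}

\subsection{The invariant subset property for $E\in\M_2$}

As in \cite{orb}, we replace the orbit of $x$ by a two-sided orbit.

\begin{proposition}\label{m2}
If $E\in\M_2$, then all non-zero vectors of $E$ are hypercyclic for some operator in $L(E)$.
\end{proposition}

\begin{proof}
Keep $T$ and $x$ as above, and rescale the basis so that $Te_n=e_{n-1}$ for all $n\in\Z$. The vector $e_n$ can occur in the $i$th term of \eqref{x} only if $i\le\ell(e_n)$. Collecting coefficients, we get $x=\sum_{n\ge a}\xi_ne_n$ with $a\ge0$ and $\xi_a\ne0$. Put
\[
x_s=\sum_{n\ge a}\xi_ne_{n+s}\quad(s\in\Z),\qquad F=\spann\{x_s:s\in\Z\}.
\]
These series converge in $X$, since each $p_k$ vanishes on all but finitely many terms. For the same reason, $F\subset E+\ker p_k$.

Conversely, $e_n\in\ker p_k$ for all large $n$. Modulo $\ker p_k$, the vector $x_{n-a}$ equals $\xi_ae_n$ plus a finite combination of the $e_m$ with $m>n$. Downward induction on $n$ gives $e_n\in F+\ker p_k$ for every $n\in\Z$. Thus \eqref{suff} holds, and $E$ is isomorphic to $F$ by Theorem~\ref{iso}.

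Since $Tx_s=x_{s-1}$, the space $F$ is $T$-invariant. For $s\ge0$ the orbit of $x_s$ contains that of $x_0=x$, so $x_s$ is hypercyclic. Every non-zero vector of $F$ has the form $q(T)x_s$ with $s\ge0$ and a polynomial $q\ne0$. By Lemma~\ref{poly}, it is hypercyclic for $T|_F$.
\end{proof}

\subsection{Non-orbitality for $E\in\M_2$}

The following degree count is Shkarin's \cite[Proposition~4.8]{orb}, in condensed form.

\begin{proposition}\label{non}
If $E\in\M_2$, then $E$ is not orbital.
\end{proposition}

\begin{proof}
As before, we may assume that $N_1$ has infinite dimension and infinite codimension in $E$, and that each $N_m$ with $m\geq1$ has finite codimension in $N_1$. Suppose that $E=\spann O(T,x)$ for some $T\in L(E)$ and $x\in E$. Then $q\mapsto q(T)x$ identifies $E$ with $\K[z]$ and $T$ with multiplication by $z$. By continuity, $zN_m\subset N_1$ for some $m\geq1$.

Let $D_k$ be the set of degrees of the non-zero elements of $N_k$. Then $D_1$ is infinite and $D_m+1\subset D_1$. The set $D_1\setminus D_m$ is finite, because elements of $N_1$ with distinct degrees outside $D_m$ are linearly independent modulo $N_m$. So $d+1\in D_1$ for all large $d\in D_1$, and $D_1$ contains every large integer. Hence $N_1$ has finite codimension in $\K[z]$, a contradiction.
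\end{proof}

\subsection{Proof of Theorems~\ref{A} and~\ref{B}}

Propositions~\ref{m1} and~\ref{m03} give (iii)$\Rightarrow$(ii) in Theorem~\ref{B}. The implication (ii)$\Rightarrow$(i) is trivial, and Proposition~\ref{non} gives (i)$\Rightarrow$(iii). Theorem~\ref{A} follows from Theorem~\ref{B} and Lemma~\ref{poly} if $E\notin\M_2$, and it is Proposition~\ref{m2} if $E\in\M_2$.\qed

\section{Proof of Theorem~\ref{C}}\label{s5}

Let $E=\K[z]$ and let $T$ be multiplication by $z$, so that $E=\spann O(T,1)$. We define a complete topology on $E$ in which $T$ is continuous and $\{z^n:n\in\Z_+\}$ is dense. The basis below is in the spirit of Read's constructions \cite{read}. The completeness argument is the usual one for K\"othe sequence spaces, and a version of it appears in \cite[Lemma~6.1]{orb}. The new point is that the seminorms may ignore a small set of indices.

Call $J\subset\N$ \emph{small} if $\sum_{j\in J}1/j<\infty$. Finite unions of small sets are small, and every infinite set has an infinite small subset. Let $h_0,h_1,\dots$ list the polynomials with coefficients in $\Q$ (in $\Q+i\Q$ if $\K=\C$). Put $g_j=h_i$ when $j$ is $2^i$ times an odd number. Then no set $\{j:g_j=h_i\}$ is small.

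Choose $n_j\in\N$ with $n_j>\deg g_j$ and $n_{j+1}>n_j+j$, and put
\[
u_j=z^{n_j}-g_j,\qquad B_j=\{z^ku_j:0\le k\le j\}\qquad(j\in\N).
\]
The polynomials listed here have pairwise distinct degrees. So the finite sets $B_j$ are disjoint, and their union is contained in a Hamel basis $B$ of $E$. We write $x_b$, $b\in B$, for the coordinates of $x\in E$. Let $\PP$ consist of all seminorms $p$ on $E$ such that
\begin{equation}\label{P}
\{j\in\N:p(z^ku_j)\ne0\}\ \text{ is small for every }k\in\Z_+.
\end{equation}
For $c:B\to[0,\infty)$, put $p_c(x)=\sum_bc(b)|x_b|$.

\begin{lemma}\label{kothe}
\begin{itemize}\itemsep-2pt
\item[\rm(a)] Every $p\in\PP$ is majorized by some $p_c\in\PP$.
\item[\rm(b)] The seminorms $x\mapsto|x_b|$ belong to $\PP$.
\item[\rm(c)] Every infinite $M\subset B$ has an infinite subset $M'$ such that $p_c\in\PP$ whenever $c$ vanishes outside $M'$.
\end{itemize}
\end{lemma}

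\begin{proof}
We have $z^ku_j\in B_j\subset B$ for $j\ge k$, and finite sets are small. So the validity of \eqref{P} depends only on the values of $p$ on $B$. This gives (a), with $c(b)=p(b)$.

It also shows that $p_c\in\PP$ if the support of $c$ meets $B_j$ only for a small set of indices $j$. This gives (b), and it gives (c) with $M'=M$ if $M$ meets only finitely many $B_j$. Otherwise, choose an infinite small set $J$ of indices with $M\cap B_j\ne\varnothing$, and take $M'=M\cap\bigcup_{j\in J}B_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Give $E$ the topology generated by $\PP$. It is Hausdorff by Lemma~\ref{kothe}(b). By \eqref{P}, the family $\PP$ is closed under sums and under $p\mapsto p\circ T$. In particular, $T$ is continuous.

Let $x\in E$, $p\in\PP$ and $\varepsilon>0$. Approximating the coefficients of $x$, we find $i$ with $p(x-h_i)<\varepsilon$. Since $\{j:g_j=h_i\}$ is not small, it contains some $j$ with $p(u_j)=0$. Then $p(x-z^{n_j})=p(x-h_i)<\varepsilon$. Thus $O(T,1)$ is dense, and $E$ is strongly orbital.

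Now let $\{x^\alpha\}$ be a Cauchy net in $E$. By Lemma~\ref{kothe}(b), the limit $\xi_b=\lim_\alpha x^\alpha_b$ exists for each $b\in B$. If $p_c\in\PP$ and $\varepsilon>0$, then $p_c(x^\alpha-x^\beta)\le\varepsilon$ for all large $\alpha$ and $\beta$. Taking the limit in $\beta$ in each finite partial sum, we obtain
\begin{equation}\label{fatou}
\sum_{b\in B}c(b)|x^\alpha_b-\xi_b|\le\varepsilon\qquad\text{for all large }\alpha.
\end{equation}
In particular, $\sum_bc(b)|\xi_b|<\infty$ whenever $p_c\in\PP$.

Suppose that $M=\{b:\xi_b\ne0\}$ is infinite. Take $M'$ from Lemma~\ref{kothe}(c), and let $c(b)=1/|\xi_b|$ on $M'$ and $c(b)=0$ elsewhere. Then $p_c\in\PP$ and the last sum diverges, a contradiction. Hence $\xi=\sum_b\xi_bb$ is an element of $E$. By \eqref{fatou} and Lemma~\ref{kothe}(a), $x^\alpha\to\xi$. So $E$ is complete, and Lemma~\ref{poly} gives the last assertion of the theorem.
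\end{proof}

\begin{remark}
The operator in \cite{compl} has the extra feature of being invertible. This can be combined with the absence of invariant subsets. Repeat the construction with Laurent polynomials, taking $n_{j+1}>n_j+2j+1$, $B_j=\{z^ku_j:|k|\le j\}$, and all $k\in\Z$ in \eqref{P}. The same proof shows that $\K[z,z^{-1}]$ becomes complete, that $T$ and $T^{-1}$ are continuous, and that $1$ is hypercyclic for $T$. Then so is each $z^{-s}$ with $s\geq0$, and by Lemma~\ref{poly} so is every non-zero vector $q(T)z^{-s}$.
\end{remark}

\section{Open problems}

Theorem~\ref{C} settles the last of the four questions in \cite{orb}. The other three concern spaces that need not be metrizable. Our proof of Theorem~\ref{iso} makes essential use of a countable family of seminorms, and we have no answer to the following part of those questions.

\begin{question}[\cite{orb}]
Which countably dimensional locally convex spaces are strongly orbital, and which fail the invariant subset property? What are the answers for complete spaces?
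\end{question}

\end{document}
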